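\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hG}{\widehat{G}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title{A short proof that minimal compact group actions with simple fixed point algebras are quasi-product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi proved that a faithful minimal action of a second countable compact group on a separable
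C$^*$-algebra is quasi-product if the fixed point algebra is simple.
We give an elementary proof.
Its main point is that the projection theorem of Hilbert space theory holds for C$^*$-convex sets
in a correspondence over a separable simple C$^*$-algebra.
Together with a second moment computation, this shows that such a correspondence is aperiodic
unless it has a non-zero central multiplier.
As an application, the proper outerness theorems of Kishimoto, Izumi, and
Hern\'andez Palomares--Mukohara extend, in the separable case, to endomorphisms of infinite index.
\end{abstract}

\section{Introduction}
Quasi-product actions of compact groups were introduced by Bratteli, Elliott, Evans, and Kishimoto
\cite{BEEK89}, \cite{BEK93} in connection with an equivariant form of Glimm's theorem.
They are defined by a list of equivalent conditions, among them the existence of an invariant pure state
(see Section 2.3).
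When the fixed point algebra is simple, they admit a Galois correspondence \cite{Mu24}.
The following theorem makes them easy to detect, and Izumi used it to characterize isometrically
shift-absorbing actions of compact groups on Kirchberg algebras.
Our purpose is to prove it by elementary means.

\begin{theorem}[{Izumi \cite[Theorem 1.1]{I24}}]\label{main1}
Let $G$ be a second countable compact group acting faithfully by $\alpha$ on a separable C$^*$-algebra $A$.
Suppose that $A^\alpha$ is simple and that $M(A)\cap (A^\alpha)'=\C$.
Then $A$ is simple and has an $\alpha$-invariant pure state. Thus $\alpha$ is quasi-product.
\end{theorem}

For abelian $G$ this follows from \cite{BEEK89} and Kishimoto's theorem that outer automorphisms of simple
C$^*$-algebras are properly outer \cite{K81}. For profinite $G$ it follows from \cite{I02}.
The proof in \cite{I24} first treats purely infinite algebras, using ultrapowers and finite index inclusions.
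It then reduces the general case to that one through the Doplicher--Roberts construction and ergodic actions.
The closest later work is that of Hern\'andez Palomares and Mukohara \cite{HM25}.
Working with sectors and dualizable bimodules, they extended Izumi's proper outerness theorem for
finite index endomorphisms to all separable simple C$^*$-algebras.
They deduced that an irreducible C$^*$-discrete inclusion of separable algebras, with simple subalgebra and
expectation $E$, has a pure state $\omega=\omega\circ E$.
This gives a second route to Theorem \ref{main1}.

We use neither index theory, nor pure infiniteness, nor Kishimoto's theorem.
Instead we prove the following statement directly and apply it to the spectral subspaces of $\alpha$.
Its conclusion is called aperiodicity by Kwa\'sniewski and Meyer (see \cite{KM26}).

\begin{theorem}\label{main2}
Let $X$ be a correspondence over a separable simple C$^*$-algebra $B$, and suppose that $X$ has no
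non-zero central multiplier.
Then for every $x\in X$ and every non-zero hereditary C$^*$-subalgebra $D$ of $B$,
\[\inf\{\|cxc\|;\; c\in D_+,\ \|c\|=1\}=0.\]
\end{theorem}

The proof has two steps. First, simplicity of $B$ and the parallelogram law show that some average
$\sum_i b_i^*xb_i$ is small. Second, a choice of random phases turns this average into a single compression.

Several ingredients have well-known precedents.
Finding a fixed point as the vector of least norm in a convex set goes back to Alaoglu--Birkhoff \cite{AB40},
and is a standard device for tracial von Neumann algebras.
Averages $\sum_i b_i^*xb_i$ were studied by Magajna \cite{Ma00} and applied to crossed products by
Kennedy--Ursu \cite{KU24}, and Popa \cite{Po00} studied unitary averaging in C$^*$-inclusions.
Our second step takes the place of the numerical range argument in \cite{K81}, \cite{I02}.
The nested sequence in Section 4 is a standard construction, as in \cite{K81}.
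What appears to be new is that the least norm argument works for the Hilbert module norm
(Lemma \ref{projection}), and that it yields Theorem \ref{main2}.

Section 2 fixes terminology and records two small lemmas.
Theorem \ref{main2} is proved in Section 3 and Theorem \ref{main1} in Section 4, using only textbook facts.
Section 5 contains two complements that are not needed for these proofs.

\section{Preliminaries}
\subsection{Notation}
For a C$^*$-algebra $B$, the symbols $M(B)$, $B_+$, and $B_1$ stand for its multiplier algebra,
positive cone, and closed unit ball. Simple C$^*$-algebras are non-zero, and representations are non-degenerate.
The bounded and the compact operators on a Hilbert space $H$ are written $\B(H)$ and $\K(H)$.
For Hilbert modules we refer to \cite{La95}.

\subsection{Correspondences and averages}
A \emph{correspondence} over $B$ is a right Hilbert $B$-module $X$ with a non-degenerate left action of $B$
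by adjointable operators.
Its \emph{multipliers} are the adjointable maps $B\to X$. They form a Banach $M(B)$-bimodule $M(X)$.
We identify $x\in X$ with the multiplier $b\mapsto xb$, so that the inner product of $X$ is $x^*x'$.
For $y\in M(X)$ we have $y^*y\in M(B)$ and $\|y\|^2=\|y^*y\|$.
We call $y$ \emph{central} if $by=yb$ for all $b\in B$.

\begin{definition}
A \emph{partition} is a countable family $\bb=(b_i)$ in $M(B)$ with $\sum_i b_i^*b_i=1$ strictly.
The associated \emph{average} of $y\in M(X)$ is
\[T_\bb(y)=\sum_i b_i^*yb_i\in M(X).\]
\end{definition}

To be precise, the formula $x\mapsto (b_ix)_i$ defines adjointable isometries $V_X:X\to\ell^2(X)$ and
$V_B:B\to \ell^2(B)$, and $T_\bb(y)=V_X^*(y\otimes 1)V_B$.
Hence $T_\bb$ is a linear contraction, and $V_XV_X^*\leq 1$ gives
\begin{equation}\label{Schwarz}
T_\bb(y)^*T_\bb(y)\leq \sum_i b_i^*y^*yb_i.
\end{equation}
If $\bb$ and $\bc$ are partitions, then $T_\bc\circ T_\bb$ is the average associated with $(b_ic_j)_{i,j}$.
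For $0\leq t\leq 1$, the map $tT_\bb+(1-t)T_\bc$ is the average associated with the disjoint union of
$\sqrt{t}\,\bb$ and $\sqrt{1-t}\,\bc$.

The next lemma is a variant of an observation of Brown \cite{Br77}.

\begin{lemma}\label{partition}
If $B$ is separable and simple and $0\neq v\in B$, then $vB$ contains a partition.
\end{lemma}

\begin{proof}
Assume $\|v\|=1$. Take a dense sequence $(c_i)_{i\geq 1}$ in $B_1$, and put $h=\sum_i2^{-i}c_i^*v^*vc_i$.
If a state vanished on $h$, its GNS representation would annihilate $v$, contrary to simplicity.
So $h$ is a strictly positive contraction, and $\sum_{n\geq 0}h(1-h)^n=1$ strictly.
Therefore the elements $2^{-i/2}vc_i(1-h)^{n/2}$, $i\geq 1$, $n\geq 0$, form a partition.
\end{proof}

\begin{lemma}\label{cut}
Let $B\subset \B(H)$ be a C$^*$-algebra, $D$ a hereditary C$^*$-subalgebra, and $k\in M(B)$ self-adjoint.
If $\inpr{k\eta}{\eta}>0$ for some $\eta\in\overline{DH}$, then there is $v\in D$ with $\|v\|=1$ and $v^*kv\geq 0$.
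\end{lemma}

\begin{proof}
An approximate unit of $D$ provides $d\in D_+$ with $\inpr{dkd\eta}{\eta}>0$.
Then $v=d(dkd)_+\in D$ satisfies $v^*kv=(dkd)_+^3\neq 0$, and we normalize it.
\end{proof}

\subsection{Quasi-product actions}
Let $\alpha$ be an action of a compact group $G$ on $A$.
For $\pi\in \hG$, with character $\chi_\pi$ and dimension $d(\pi)$, the spectral subspace $A^\alpha(\pi)$ is the
range of the bounded idempotent
\[P_\pi(x)=d(\pi)\int_G\overline{\chi_\pi(g)}\alpha_g(x)\,dg.\]
The trivial representation gives the faithful conditional expectation $E=P_1$ onto $A^\alpha$.
By the Peter--Weyl theorem, the spaces $A^\alpha(\pi)$ with $\pi\neq 1$ span a dense subspace of $\ker E$.
Since orbits are norm compact, $E$ maps an approximate unit of $A$ to an approximate unit of $A$.
In particular, $A^\alpha A$ and $AA^\alpha$ span dense subspaces of $A$.

An action is called \emph{quasi-product} if it satisfies the equivalent conditions of \cite[Theorem 1]{BEK93}.
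Under the hypotheses of Theorem \ref{main1}, each of the following is such a defining condition
(see also \cite[Section 2.4]{I24}):
\begin{itemize}
\item[(Q1)] $A$ has an $\alpha$-invariant pure state.
\item[(Q2)] $\sup\{\|xby\|;\; b\in (A^\alpha)_1\}=\|x\|\|y\|$ for all $x,y\in A$.
\item[(Q3)] The dual endomorphisms of the stabilized crossed product associated with $\pi\neq 1$ are properly outer.
\end{itemize}
Izumi verifies (Q3), and we verify (Q1).
In Section 5 we also derive (Q2) without appealing to the equivalence.

\section{Correspondences without central multipliers}
In this section $B$ is a separable simple C$^*$-algebra and $X$ is a correspondence over $B$.
The proof of Theorem \ref{main2} rests on two lemmas. The first is the projection theorem.

\begin{lemma}\label{projection}
Let $\cC\subset M(X)$ be a non-empty norm closed convex set with $T_\bb(\cC)\subset \cC$ for every partition $\bb$.
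Then $\cC$ has a unique element of least norm, and this element is central.
\end{lemma}

\begin{proof}
Put $\delta=\inf_{y\in \cC}\|y\|$. We claim that the operator inequality
\begin{equation}\label{lower}
y^*y\geq \delta^2 1
\end{equation}
holds for every $y\in\cC$.
If it fails for some $y$, there is $0<t<\delta^2$ such that $t-y^*y$ has a non-zero positive part.
Lemma \ref{cut}, with $D=B$ faithfully represented, gives a non-zero $v\in B$ with $v^*y^*yv\leq tv^*v$.
Take a partition $\bb$ in $vB$ by Lemma \ref{partition}. Then \eqref{Schwarz} gives
\[T_\bb(y)^*T_\bb(y)\leq \sum_i b_i^*y^*yb_i\leq t\sum_i b_i^*b_i=t.\]
So $T_\bb(y)\in\cC$ has norm less than $\delta$, which is impossible. This proves \eqref{lower}.

For $y,z\in \cC$, apply \eqref{lower} to $m=(y+z)/2$. The parallelogram law gives
\[(y-z)^*(y-z)=2y^*y+2z^*z-4m^*m\leq 2\|y\|^2+2\|z\|^2-4\delta^2.\]
Hence every minimizing sequence is Cauchy, and $\cC$ has exactly one element $y_0$ of norm $\delta$.
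A unitary $u\in M(B)$ is a partition with one member, so $u^*y_0u$ belongs to $\cC$.
It has norm $\delta$, and therefore equals $y_0$. Since unitaries span $M(B)$, the element $y_0$ is central.
\end{proof}

The second lemma replaces a density operator of small norm by a single vector.

\begin{lemma}\label{phases}
Let $S$ be a positive operator of trace one on a Hilbert space $H$, and let $(t_s)$ be a countable family in
$\B(H)$ with $\sum_st_s^*t_s\leq 1$. Then there is a unit vector $\eta\in \overline{SH}$ with
\[\sum_s|\inpr{t_s\eta}{\eta}|^2\leq \sum_s|\Tr(St_s)|^2+\|S\|.\]
\end{lemma}

\begin{proof}
Let $(e_k)$ be an orthonormal basis of $\overline{SH}$ with $Se_k=\lambda_ke_k$.
Let $z_k$ be independent random variables, uniformly distributed on the unit circle $\T$.
Then $\eta=\sum_kz_k\sqrt{\lambda_k}\,e_k$ is always a unit vector, and for $t\in\B(H)$,
\[\inpr{t\eta}{\eta}=\Tr(St)+\sum_{k\neq l}z_k\overline{z_l}\sqrt{\lambda_k\lambda_l}\,\inpr{te_k}{e_l}.\]
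The functions $1$ and $z_k\overline{z_l}$, $k\neq l$, are orthonormal. Hence
\begin{align*}
\mathbb{E}\,|\inpr{t\eta}{\eta}|^2
&=|\Tr(St)|^2+\sum_{k\neq l}\lambda_k\lambda_l|\inpr{te_k}{e_l}|^2\\
&\leq |\Tr(St)|^2+\|S\|\Tr(St^*t).
\end{align*}
Summing over $t=t_s$ shows that the asserted inequality holds on average, and so it holds for some $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Represent $B$ irreducibly, and hence faithfully, on a separable Hilbert space $H$.

Suppose first that $B=\K(H)$, with matrix units $e_{ij}$. Then $X=0$.
Indeed, for $x\in X$ the average $\sum_ie_{i1}xe_{1i}$ is central, hence zero.
So $e_{11}Xe_{11}=0$, which gives $e_{kk}Xe_{ll}=0$ for all $k,l$.

By simplicity we may therefore assume $B\cap \K(H)=0$. We also assume $\|x\|\leq 1$, and fix $0<\varepsilon<1$.

\smallskip
\emph{Step 1: a small average.}
Consider the elements $T_\bb(x)$, where $\bb$ runs through the partitions contained in the closed right ideal
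$\overline{DB}$. They form a non-empty set by Lemma \ref{partition}.
By the remarks following \eqref{Schwarz}, this set is convex and invariant under all averages.
Its closure contains a central multiplier by Lemma \ref{projection}, and this multiplier must be $0$.
So we can fix a partition $\bb=(b_i)$ in $\overline{DB}$ with
\[\|T_\bb(x)\|<\varepsilon.\]

\emph{Step 2: from the average to a vector.}
Choose $n$ so that $e=\sum_{i\leq n}b_i^*b_i$ has norm greater than $1-\varepsilon^2$.
As $B$ contains no non-zero compact operator, the spectral subspace of $e$ for $(1-\varepsilon^2,1]$ is
infinite dimensional.
Take orthonormal vectors $\xi_1,\dots,\xi_N$ in it with $N\geq n/\varepsilon^2$.
Let $P$ be the projection onto their span, and put
\[S=\frac1N\sum_i b_iPb_i^*.\]
This is a positive operator of trace one with range in $\overline{DH}$.
The terms with $i\leq n$ have total norm at most $n/N$, and the others have total trace
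$\Tr(P(1-e))/N\leq \varepsilon^2$. Thus $\|S\|\leq 2\varepsilon^2$.

Let $K=X\otimes_BH$, on which $B$ acts from the left.
We regard $y\in M(X)$ as the operator $H\to K$ given by $b\xi\mapsto yb\otimes \xi$, which has norm at most $\|y\|$.
Choose a maximal, possibly empty, family of isometries $W_s:H\to K$ that intertwine the actions of $B$
and have mutually orthogonal ranges.
Put $t_s=W_s^*x\in \B(H)$. Then $\sum_st_s^*t_s\leq 1$, and only countably many $t_s$ are non-zero
because $H$ is separable.
Since $b_i^*t_sb_i=W_s^*b_i^*xb_i$, we have
\[\Tr(St_s)=\frac1N\sum_{j=1}^N\inpr{W_s^*T_\bb(x)\xi_j}{\xi_j}.\]
By the Cauchy--Schwarz inequality,
\[\sum_s|\Tr(St_s)|^2\leq \frac1N\sum_{j=1}^N\sum_s\|W_s^*T_\bb(x)\xi_j\|^2\leq\|T_\bb(x)\|^2<\varepsilon^2.\]
Lemma \ref{phases} now gives a unit vector $\eta\in \overline{DH}$ with
$\sum_s|\inpr{t_s\eta}{\eta}|^2<3\varepsilon^2$.

\smallskip
\emph{Step 3: from the vector to an element of $D$.}
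Let $p$ be the projection of $H$ onto $\C\eta$, and put $q=\sum_sW_spW_s^*\in \B(K)$. Then
\[p\eta=\eta,\qquad \|qx\eta\|^2=\sum_s|\inpr{t_s\eta}{\eta}|^2<3\varepsilon^2.\]
By maximality, the representation of $B$ on $K\ominus\bigoplus_sW_sH$ is disjoint from the irreducible
representation on $H$. Hence $p\oplus q$ lies in the von Neumann algebra generated by $B$ on $H\oplus K$.
By Kaplansky's density theorem there is a self-adjoint $a\in B$ with
\[\|(1-a)\eta\|^2+\|ax\eta\|^2<4\varepsilon^2.\]
In other words, $h=(1-a)^2+(ax)^*(ax)\in M(B)$ satisfies $\inpr{h\eta}{\eta}<4\varepsilon^2$.
Lemma \ref{cut} gives $v\in D$ of norm one with $v^*hv\leq 4\varepsilon^2v^*v$.
Then $c=vv^*\in D_+$ has norm one and $chc\leq 4\varepsilon^2$.
Thus $\|c(1-a)\|\leq 2\varepsilon$ and $\|axc\|\leq 2\varepsilon$, and so
\[\|cxc\|\leq \|c(1-a)xc\|+\|caxc\|\leq 4\varepsilon.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main1}}
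We keep the hypotheses of Theorem \ref{main1} and write $B=A^\alpha$.

\begin{lemma}\label{spectral}
Let $\pi\in\hG\setminus\{1\}$. With the inner product $E(x^*x')$, the $B$-bimodule $A^\alpha(\pi)$ is a
correspondence over $B$. Its norm is equivalent to the norm of $A$, and it has no non-zero central multiplier.
\end{lemma}

\begin{proof}
Represent $A$ faithfully on a Hilbert space. For $x=P_\pi(x)$ and a vector $\xi$, the Cauchy--Schwarz inequality
and $\int_G|\chi_\pi|^2dg=1$ give
\[\|x\xi\|^2\leq d(\pi)^2\int_G\|\alpha_g(x)\xi\|^2dg=d(\pi)^2\inpr{E(x^*x)\xi}{\xi}.\]
So $\|E(x^*x)\|\leq \|x\|^2\leq d(\pi)^2\|E(x^*x)\|$, and $A^\alpha(\pi)$ is complete in the module norm.
The left action is clearly adjointable, and it is non-degenerate because $B$ contains an approximate unit
$(u_n)$ of $A$.

Let $y:B\to A^\alpha(\pi)$ be a central multiplier. The sequence $y(u_n)$ is bounded in $A$, and for $b\in B$,
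\[y(u_n)b=y(u_nb)\to y(b),\qquad by(u_n)=y(bu_n)\to y(b).\]
Hence $y(u_n)$ converges strictly to some $m\in M(A)$ with $mb=y(b)=bm$ for all $b\in B$.
By hypothesis $m$ is a scalar, so $y(b)\in B\cap A^\alpha(\pi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a sequence $(x_n)$ in $\{0\}\cup\bigcup_{\pi\neq 1}A^\alpha(\pi)$ that spans a dense subspace of $\ker E$
and in which every term occurs infinitely often.
We define non-zero hereditary C$^*$-subalgebras $D_n$ of $B$ inductively, starting from $D_1=B$.
Given $D_n$, Theorem \ref{main2} and Lemma \ref{spectral} provide a positive $a_n\in D_n$ of norm one with
$\|a_nx_na_n\|<1/n$ in $A$.
Let $D_{n+1}$ be generated by $(a_n-1/2)_+$, and put $c_n=f(a_n)$, where $f(t)=\min\{2t,1\}$.
Then $c_n$ acts as a unit on $D_{n+1}$. Since $f(t)\leq 2t$, we have
\[\|c_n\|=1,\qquad c_nc_{n+1}=c_{n+1},\qquad \|c_nx_nc_n\|\leq 4/n.\]

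Let $Q$ be the weak$^*$ compact convex set of positive functionals on $A$ of norm at most one.
The sets $F_n=\{\psi\in Q;\;\psi(c_n)=1\}$ form a decreasing sequence of non-empty closed faces of $Q$.
So $F=\bigcap_nF_n$ is a non-empty closed face, and it consists of states.
For $\psi\in F$ we have
\[|\psi(x_n)|=|\psi(c_nx_nc_n)|\leq 4/n.\]
Thus $\psi$ vanishes on $\ker E$, that is, $\psi=\psi\circ E$.
An extreme point $\omega$ of $F$ is therefore an $\alpha$-invariant pure state of $A$.

Finally, let $J$ be a proper closed ideal of $A$.
Then $J\cap B=0$, because $B$ is simple and contains an approximate unit of $A$.
Hence $\omega|_B$ extends to a state $\psi$ of $A$ that vanishes on $J$.
As $\psi(c_n)=1$ for all $n$, we get $\psi=\psi\circ E=\omega\circ E$.
So the closure of $E(J)$ is an ideal of $B$ annihilated by $\omega$, and it must be zero.
Since $E$ is faithful, $J=0$. Thus $A$ is simple.
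\end{proof}

\section{Endomorphisms and the norm condition}
An endomorphism $\rho$ of $B$ is \emph{properly outer} if
$\inf\{\|ca\rho(c)\|;\;c\in D_+,\ \|c\|=1\}=0$ for all $a\in B$ and all non-zero hereditary C$^*$-subalgebras $D$.
For automorphisms, the following is the separable case of \cite[Lemma 1.1]{K81}.
For endomorphisms of finite index it is \cite[Theorem A]{HM25}, which extends the results of \cite{I02}, \cite{I24}.

\begin{cor}
Let $\rho$ be a non-degenerate endomorphism of a separable simple C$^*$-algebra $B$.
If $y=0$ is the only element of $M(B)$ with $\rho(b)y=yb$ for all $b\in B$, then $\rho$ is properly outer.
\end{cor}

\begin{proof}
Apply Theorem \ref{main2} to $X=B$, with left action given by $\rho$, and to $x=a^*$.
\end{proof}

We close by showing that (Q2) can also be reached without \cite[Theorem 1]{BEK93}. We quote two results.
The first is that $A\rtimes_\alpha G$ is simple under the hypotheses of Theorem \ref{main1}
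\cite[Proposition A]{Mu24}.
The second is Glimm's lemma \cite[Lemma 1.4.11]{BO08}: if a separable unital C$^*$-algebra on a Hilbert space
contains no non-zero compact operator, then each of its states is the pointwise limit of a sequence of vector states.

\begin{proposition}
Under the hypotheses of Theorem \ref{main1}, condition {\rm (Q2)} holds.
\end{proposition}

\begin{proof}
Let $A$ act on the GNS space $H$ of the invariant pure state $\omega$, and let $U$ be the canonical unitary
representation of $G$ on $H$. Averaging the equality $A''=\B(H)$ over $G$ gives $B''=U(G)'$.
By Kaplansky's density theorem, it suffices to find, for $\|x\|=\|y\|=1$, contractions $m\in U(G)'$ with
$\|xmy\|$ arbitrarily close to $1$.

The simple algebra $A\rtimes_\alpha G$ acts faithfully and irreducibly on $H$.
If it equals $\K(H)$, then $B$, being isomorphic to a corner of it, is an algebra of compact operators.
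In that case $A=B$, by Lemma \ref{spectral} and the first case in the proof of Theorem \ref{main2}.
Then $U$ is trivial and the claim is clear.
So we may assume that $A\rtimes_\alpha G$, and hence its multiplier algebra, contains no non-zero compact operator.

Put $h=x^*x$ and $k=yy^*$, and let $\varepsilon>0$.
Consider vectors $f\otimes\zeta$ in the regular representation of $A\rtimes_\alpha G$ on $L^2(G)\otimes H$,
where $f$ is a fixed unit vector supported close enough to the identity.
Two suitable unit vectors $\zeta$ give states $\varphi,\psi$ of $M(A\rtimes_\alpha G)$ with
$\varphi(h)>1-\varepsilon$ and $\psi(k)>1-\varepsilon$, which restrict to the same state of $C^*(G)$.
By Glimm's lemma there are unit vectors $\xi_n,\eta_n\in H$ whose vector states converge to $\varphi$ and $\psi$,
respectively, on the unital C$^*$-algebra generated by $A$ and $C^*(G)$.

Write $H=\bigoplus_\pi K_\pi\otimes H_\pi$ with $U=\bigoplus_\pi 1\otimes \pi$.
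We view $\xi\in H$ as a family of Hilbert--Schmidt operators $\xi^\pi:\overline{H_\pi}\to K_\pi$.
Then $U(G)'=\prod_\pi\B(K_\pi)$ acts by left multiplication, and the matrices $|\xi^\pi|^2$ are the transposed
density matrices of the vector state of $\xi$ on $C^*(G)$.
Hence $|\xi_n^\pi|$ and $|\eta_n^\pi|$ have a common limit $r_\pi$, and $\sum_\pi\Tr(r_\pi^2)=1$.
Take polar decompositions $\xi_n^\pi=v_n^\pi|\xi_n^\pi|$ and $\eta_n^\pi=w_n^\pi|\eta_n^\pi|$, and put
$m_n=(v_n^\pi w_n^{\pi*})_\pi\in U(G)'$. By Fatou's lemma,
\[\inpr{m_n\eta_n}{\xi_n}=\sum_\pi\Tr(|\xi_n^\pi||\eta_n^\pi|)\to 1.\]
For large $n$ we have $\|(1-h)\xi_n\|\leq\sqrt{\varepsilon}$ and $\|(1-k)\eta_n\|\leq\sqrt{\varepsilon}$. Therefore
\[\liminf_n\|xm_ny\|\geq \liminf_n|\inpr{m_nk\eta_n}{h\xi_n}|\geq 1-2\sqrt{\varepsilon}.\qedhere\]
\end{proof}

\end{document}
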